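# A short proof of equivariant 𝒵-stability for amenable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella proved that every amenable action of a countable group on a separable, simple, unital, nuclear, 𝒵-stable C\*-algebra absorbs the trivial action on 𝒵. The main task is to find invariant matrix algebras in the uniform tracial central sequence algebra. We construct them directly. The proof uses no Gaussian limit theorem, no tracial local-to-global principle, and no structure theory of group actions on von Neumann algebras.

## 1. Introduction

Throughout, $G$ is a countable discrete group. We give a new proof of the two main theorems of [G].

**Theorem A.** *Let $A$ be a separable, simple, unital, nuclear, $\mathcal Z$-stable C\*-algebra. Every amenable action $\alpha\colon G\to\operatorname{Aut}(A)$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$.*

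**Theorem B.** *Let $A$ be a separable, unital, $\mathcal Z$-stable C\*-algebra with $T(A)\neq\emptyset$, and let $\alpha\colon G\to\operatorname{Aut}(A)$ be tracially amenable. For every $m\ge2$ there is a unital $*$-homomorphism $M_m\to(A^\omega\cap A')^G$.*

Theorem A follows in a few lines from Theorem B and Szabó's earlier work on property (SI) [S2], exactly as in [G]. The difficulty lies in Theorem B.

### Previous results

For amenable groups, Theorem A was conjectured by Szabó [S1]. It was proved under restrictions on the traces in [S1, GHV, W], building on work of Matui and Sato. Szabó and Wouters [SW1] reduced it to equivariant property Gamma, which OpenAI [O] then established.

Gardella [G] proved the theorems as stated above. His is the only proof in this generality known to me. His proof of Theorem B has four parts:

1. passage to an auxiliary action with central amenability weights, and a transfer back;
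2. a joint central limit theorem, estimates for Gaussian quadratic forms, and the method of moments, extending [O];
3. weak complemented partitions of unity, an averaging lemma, and the dynamical local-to-global theorem of [SW1];
4. the equivariant McDuff theorem for von Neumann algebras [SW2], which extends Ocneanu's theorem.

### What is new

The statements are Gardella's. The contribution here is a proof of Theorem B that needs none of parts 1–4. Besides basic properties of $\mathcal Z$ and of completely positive maps, it uses only the standard facts in Section 2.

One observation is used twice. If a projection of trace $\delta$ is averaged over the group, the result is almost invariant *relative to $\delta$*, however small $\delta$ is (Lemma 2).

- In Section 4 we add commuting square roots of such averages and exponentiate. This gives an invariant Haar unitary.
- In Section 5 we average a small random copy of $M_m$. The copy is chosen so that any two of its translates almost agree where they overlap.
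- In Section 6 we fill up the unit with these small copies, and use the Haar unitary to remove the randomness.

### Borrowed ideas

Commuting "rows", their independence under extreme traces, square-root normalization and the passage to a Haar unitary come from [O]. There the square root is taken of a covariance operator in a Gaussian limit; here it is taken in the algebra itself. Obtaining weights from an equivariant completely positive map follows [GGKNV, G]. Cutting at a random level is Connes' version of Namioka's trick [C]. The "first success" formula in Section 6 is modelled on correlated sampling [KT, H].

## 2. Conventions and standard facts

A *trace* is a tracial state, and $\|x\|_{p,\tau}=\tau(|x|^p)^{1/p}$. We abbreviate "completely positive contractive" to c.p.c.

Put $\|x\|_{2,u}=\sup_{\tau\in T(A)}\|x\|_{2,\tau}$ and fix a free ultrafilter $\omega$. The algebra $A^\omega$ is $\ell^\infty(\mathbb N,A)$ modulo the sequences with $\lim_\omega\|x_n\|_{2,u}=0$. We write $\alpha$ also for the induced action on it. The *limit traces* $[x_n]\mapsto\lim_\omega\tau_n(x_n)$, with $\tau_n\in T(A)$, satisfy
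$$\sup_{\tau\text{ limit}}|\tau([x_n])|=\lim_\omega\sup_{\tau\in T(A)}|\tau(x_n)|.$$
In particular, a positive element that vanishes under all limit traces is zero.

For finitely supported $\xi,\zeta\colon G\to A$, put
$$\langle\xi,\zeta\rangle=\sum_g\xi(g)^*\zeta(g),\qquad(\tilde\alpha_h\xi)(g)=\alpha_h(\xi(h^{-1}g)).$$
Let $\|\xi\|^2=\|\langle\xi,\xi\rangle\|$ and $\|\xi\|_{2,u}^2=\sup_{\tau\in T(A)}\tau(\langle\xi,\xi\rangle)$. The action is *tracially amenable* [GGKNV] if, for all finite $Y\subset A$ and $K\subset G$ and all $\eta>0$, there is such a $\xi$ with $\|\xi\|\le1$ and
$$\|\langle\xi,\xi\rangle-1\|_{2,u}<\eta,\quad\|y\xi-\xi y\|_{2,u}<\eta,\quad\|\tilde\alpha_h\xi-\xi\|_{2,u}<\eta\qquad(y\in Y,\ h\in K).\tag{1}$$

In the following facts, $B$ is a unital C\*-algebra with $T(B)\ne\emptyset$.

**(F1) Product traces suffice.** If $B$ is generated by commuting unital subalgebras $B_1,\dots,B_n$, then every extreme trace $\tau$ on $B$ is a *product trace*: $\tau(b_1\cdots b_n)=\prod_i\tau(b_i)$ for $b_i\in B_i$.

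Indeed, $\pi_\tau(B)''$ is a factor, so each $\pi_\tau(B_i)''$ is a finite factor and has a unique trace. Hence $\tau(\,\cdot\,c)=\tau(c)\tau$ on $B_i$ for every positive $c\in B\cap B_i'$.

By the Krein–Milman theorem, a condition $\tau(b)\in Q$, with $b\in B$ fixed and $Q\subset\mathbb C$ closed and convex, therefore holds for all traces once it holds for product traces.

**(F2) Centering** [CP]. If $b=b^*\in B$ and $\sup_{\tau\in T(B)}|\tau(b)|<\varepsilon$, then there is $x=x^*\in B$ with $\|x-b\|<\varepsilon$ on which all traces vanish.

Otherwise, Hahn–Banach gives a hermitian functional $f$ of norm one that vanishes on commutators and has $f(b)\ge\varepsilon$. By uniqueness of the Jordan decomposition, $f_+$ and $f_-$ are tracial. Their norms sum to one, so $f(b)<\varepsilon$, a contradiction.

**(F3) Two inequalities.** For $a,b\ge0$, the Powers–Størmer inequality says that $\|a^{1/2}-b^{1/2}\|_{2,\tau}^2\le\|a-b\|_{1,\tau}$. For self-adjoint $a,b$, differentiating $t\mapsto e^{i(1-t)a}e^{itb}$ gives $\|e^{ia}-e^{ib}\|_{2,\tau}\le\|a-b\|_{2,\tau}$.

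**(F4) Kirchberg's $\varepsilon$-test** [KR, Lemma 3.1]. Let $X$ be a set and let $f_n^{(j)}\colon X\to[0,\infty)$ be functions, for $j,n\in\mathbb N$. Suppose that any finitely many of the numbers $\lim_\omega f_n^{(j)}(x_n)$ can be made simultaneously arbitrarily small by a choice of $(x_n)$. Then some $(x_n)$ makes all of them zero.

We apply this to unitaries in $A$ and to c.p.c. maps $M_m\to A$. The unitaries of $A^\omega$ that we feed into the test are exponentials, so they lift. C.p.c. maps $M_m\to A^\omega$ lift by the Choi–Effros theorem.

## 3. Rows and averages

In Sections 3–6, $A$ and $\alpha$ are as in Theorem B.

A *row* is a separable $G$-invariant C\*-subalgebra of $A^\omega\cap A'$ containing the unit. If $\tau$ is a trace on a row, so is $\tau\circ\alpha_g$. Thus an estimate valid for all traces on a row also holds for the translates of the elements involved.

We say that rows with a given property are *plentiful* if every row commutes with some row having that property. Finitely many rows generate a row. So, by induction, we may choose any finite number of rows with plentiful properties that commute with each other and with a given row.

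**Lemma 1.**

(a) *For each $l$, rows containing a unital copy of $M_l$ are plentiful.*

(b) *Let $K\subset G$ be finite and $\varepsilon>0$. There is a finite $F\subset G$ such that rows $W$ with the following property are plentiful. There are $d_g\in W_+$, zero for $g\notin F$, with*
$$\sum_gd_g=1,\qquad\sum_g\|\alpha_h(d_g)-d_{hg}\|_{1,\tau}\le\varepsilon^2\qquad(h\in K,\ \tau\in T(W)).$$

The $d_g$ need not commute with each other. If $G$ is amenable, one can simply take the scalars $d_g=1_F(g)/|F|$ for a Følner set $F$.

*Proof.* Given a row $S$, choose bounded self-adjoint sequences $(s_{i,n})_n$, for $i\in\mathbb N$, representing generators of $C^*(A,S)\subset A^\omega$. The algebra $D=A^\omega\cap A'\cap S'$ is $G$-invariant. So every countable subset of $D$ generates a row commuting with $S$.

(a) The algebra $\mathcal Z$ has a unique trace, with GNS closure the hyperfinite II$_1$ factor $\mathcal R$. By Kaplansky density $\mathcal Z^\omega=\mathcal R^\omega$, and this contains $M_l$ unitally. Since $A\cong A\otimes\mathcal Z^{\otimes\infty}$, there are unital embeddings $\iota_n\colon\mathcal Z\to A$ with $\|[\iota_n(z),s_{i,n}]\|\le\|z\|/n$ for $i\le n$. They preserve $\|\cdot\|_{2,u}$, so they induce a unital $*$-homomorphism $\mathcal Z^\omega\to D$.

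(b) We first find weights in $\ell^\infty(G)$, on which $G$ acts by $(h\cdot f)(t)=f(h^{-1}t)$. Take $\xi$ as in (1) for $Y=\emptyset$, the given $K$, and $\eta=\varepsilon^2/4$. Fix $\sigma\in T(A)$, write $\sigma_t=\sigma\circ\alpha_t^{-1}$, and put
$$\mu_g(t)=\|\xi(g)\|_{2,\sigma_t}^2 .$$
Then $(h\cdot\mu_g)(t)=\|(\tilde\alpha_h\xi)(hg)\|_{2,\sigma_t}^2$, so Cauchy–Schwarz gives $\sum_g|h\cdot\mu_g-\mu_{hg}|\le2\eta$ for $h\in K$. Also $0\le1-\sum_g\mu_g\le\eta$. After adding this deficit to $\mu_{1_G}$, we have
$$\sum_g\mu_g=1,\qquad\sum_g|h\cdot\mu_g-\mu_{hg}|\le\varepsilon^2\qquad(h\in K).\tag{2}$$
The finite set $F=\{g:\mu_g\ne0\}$ does not depend on $S$.

Next, let $K_n$ be finite sets increasing to $G$. Take $\xi_n$ as in (1) for $\{s_{i,n}:i\le n\}$, $K_n$ and $1/n$. Define c.p.c. maps $\Lambda_n\colon\ell^\infty(G)\to A$ by $\Lambda_n(f)=\langle\xi_n,f\xi_n\rangle$. The inequality $\|\langle\xi,\zeta\rangle\|_{2,u}\le\|\xi\|\,\|\zeta\|_{2,u}$ gives
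$$\|[s_{i,n},\Lambda_n(f)]\|_{2,u}\le\frac{2\|f\|}n,\qquad\|\alpha_h(\Lambda_n(f))-\Lambda_n(h\cdot f)\|_{2,u}\le\frac{2\|f\|}n$$
for $i\le n$ and $h\in K_n$. So the $\Lambda_n$ induce an equivariant unital positive map $\Lambda\colon\ell^\infty(G)\to D$.

Put $d_g=\Lambda(\mu_g)$. Let $W$ be the row generated by the $d_g$ and the elements $\Lambda(f_\pm)$, where $f$ runs over the functions $h\cdot\mu_g-\mu_{hg}$. For such $f$ and for $\tau\in T(W)$,
$$\|\Lambda(f)\|_{1,\tau}\le\tau(\Lambda(f_+))+\tau(\Lambda(f_-))=\tau(\Lambda(|f|)).$$
Now sum over $g$ and use (2). ∎

**Lemma 2.** *Let $K,\varepsilon,F,W,(d_g)$ be as in Lemma 1(b). Let $C$ be a row commuting with $W$, and let $p\in C$ be a projection with $\tau(p)=\delta$ for all $\tau\in T(C)$. Put $a=\sum_gd_g\alpha_g(p)$. Then $0\le a\le1$, and for all $h\in K$ and all traces $\tau$ on $C^*(W,C)$,*
$$\tau(a)=\delta,\qquad\tau(\operatorname{supp}a)\le|F|\delta,\qquad\|\alpha_h(a)^{1/2}-a^{1/2}\|_{2,\tau}\le\varepsilon\sqrt\delta .$$
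*Here the support projection is taken in the GNS closure.*

*Proof.* We have $0\le a\le\sum_g d_g=1$ and $\operatorname{supp}a\le\bigvee_{g\in F}\alpha_g(p)$. Moreover,
$$\alpha_h(a)-a=\sum_g(\alpha_h(d_g)-d_{hg})\,\alpha_{hg}(p).$$
So a product trace satisfies $\tau(a)=\delta$ and $\|\alpha_h(a)-a\|_{1,\tau}\le\varepsilon^2\delta$. Apply (F1) and (F3). ∎

## 4. An invariant Haar unitary

**Proposition 3.** *For every row $S$ there is a $G$-invariant unitary $u\in A^\omega\cap A'\cap S'$ such that*
$$\tau(sf(u))=\tau(s)\int_{\mathbb T}f$$
*for all $s\in S$, all $f\in C(\mathbb T)$ and all limit traces $\tau$. The integral is against Haar probability measure.*

*Proof.* Fix a finite $K\subset G$ and $0<\varepsilon\le1/2$. Take $F$ from Lemma 1(b), and then an integer $l>|F|/\varepsilon^2$. Apply Lemma 2 to a minimal projection of a unital copy of $M_l$, and put $b=(la)^{1/2}$. Every trace on $C^*(W,C)$ satisfies
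$$\|b\|_{2,\tau}=1,\qquad\|\alpha_h(b)-b\|_{2,\tau}\le\varepsilon\quad(h\in K),\qquad0\le\tau(b)\le\sqrt{|F|/l}<\varepsilon.$$
The last estimate follows from Cauchy–Schwarz and the bound on the support.

Center $b$ using (F2), and put $M=\sqrt l+1$. We find that rows containing a self-adjoint $x$ with
$$\|x\|\le M,\qquad\tau(x)=0,\qquad\tau(x^2)\ge\tfrac14,\qquad\|\alpha_h(x)-x\|_{2,\tau}\le3\varepsilon\quad(h\in K),$$
for all their traces $\tau$, are plentiful.

Choose such elements $x_1,\dots,x_N$ in rows that commute with each other and with $S$. Let $B$ be the algebra generated by these rows, and put
$$v=\exp\Big(\frac i{\sqrt{\varepsilon N}}\sum_{r=1}^Nx_r\Big).$$
Let $\tau$ be a product trace on $B$. The elements $\alpha_h(x_r)-x_r$ have trace zero, so they are pairwise orthogonal in $L^2(\tau)$. By (F3),
$$\|\alpha_h(v)-v\|_{2,\tau}^2\le9\varepsilon\qquad(h\in K).\tag{3}$$
For $|t|\le1/M$, Taylor's formula gives
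$$|\tau(e^{itx_r})|\le1-\tfrac12t^2\tau(x_r^2)+\tfrac16|t|^3M\tau(x_r^2)\le1-\tfrac1{12}t^2 .$$
Hence, for integers $n$ with $0<|n|\le\sqrt{\varepsilon N}/M$,
$$|\tau(v^n)|\le\Big(1-\frac{n^2}{12\varepsilon N}\Big)^N\le e^{-1/(12\varepsilon)}\le12\varepsilon.\tag{4}$$
By (F1), the bounds (3) and (4) hold for every trace on $B$.

Now let $\tau$ be a limit trace and $s\in S$ a positive contraction. On $B$, the functional $\tau(s\,\cdot\,)$ is positive and tracial, of norm at most one. So $|\tau(sv^n)|\le12\varepsilon$ for the same $n$.

Here $K$ and $\varepsilon$ are arbitrary, and $N$ can be taken arbitrarily large after $M$ is fixed. By (F4) and separability, there is an invariant unitary $u\in A^\omega\cap A'\cap S'$ with $\tau(su^n)=0$ for all $n\ne0$, all $s\in S$ and all limit traces $\tau$. This proves the claim for trigonometric polynomials, and hence for all $f$. ∎

## 5. Small almost invariant matrix algebras

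Fix $m\ge2$, and let $\operatorname{tr}$ be the normalized trace on $M_m$. Let $U,V\in M_m$ be the clock and shift unitaries. They have trace zero and generate $M_m$.

A *random* map is a map chosen from a finite list according to ordinary scalar probabilities. We write $\mathbb E$ for the corresponding average.

In the next lemma, one of $k$ commuting copies of $M_m$ carries the matrix, and the other copies carry test projections. A group element that moves many of the copies also moves many test projections, which makes the overlap small. A group element that moves few of them is unlikely to move the one carrying the matrix.

**Lemma 4.** *Let $k\ge2$ and $\delta=m^{1-k}$. Rows $C$ with the following property are plentiful. There is a random $*$-homomorphism $\rho\colon M_m\to C$ such that every $\tau\in T(C)$ satisfies $\tau\circ\rho=\delta\operatorname{tr}$ and*
$$\mathbb E\,\|\rho_g(x)\rho_{g'}(1)-\rho_g(1)\rho_{g'}(x)\|_{1,\tau}\le\frac{c_x\,\delta}{\sqrt k}\qquad(x\in M_m,\ g,g'\in G).\tag{5}$$
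*Here $\rho_g=\alpha_g\circ\rho$, and $c_x$ depends only on $x$.*

*Proof.* Take unital embeddings $\phi_1,\dots,\phi_k$ of $M_m$ into rows commuting with each other and with a given row. Let $C$ be the algebra generated by these $k$ rows. Fix a linear basis $\mathcal P$ of $M_m$ consisting of rank-one projections. Choose $s\in\{1,\dots,k\}$ and $p_1,\dots,p_k\in\mathcal P$ uniformly and independently, and put
$$\rho(x)=\phi_s(x)\prod_{r\ne s}\phi_r(p_r).$$
Uniqueness of the trace on $M_m^{\otimes k}$ gives $\tau\circ\rho=\delta\operatorname{tr}$.

To prove (5) we may assume $g=1_G$, by translating the trace. Write $\phi_r'=\alpha_{g'}\circ\phi_r$. The element in (5) is
$$y=(\phi_s(x)-\phi_s'(x))\prod_{r\ne s}\phi_r(p_r)\phi_r'(p_r).$$
Let $\tau$ be a product trace, and put
$$D_r=\frac m2\,\mathbb E\|\phi_r(p_r)-\phi_r'(p_r)\|_{2,\tau}^2 .$$
Both projections here have trace $1/m$, so
$$\mathbb E\|\phi_r(p_r)\phi_r'(p_r)\|_{2,\tau}^2=\mathbb E\,\tau(\phi_r(p_r)\phi_r'(p_r))=\frac{1-D_r}m .$$
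In particular $0\le D_r\le1$.

Write $x=\sum_{p\in\mathcal P}\lambda_pp$ and put $c_x^2=2m\sum_p|\lambda_p|^2$. By Cauchy–Schwarz, $\|\phi_r(x)-\phi_r'(x)\|_{2,\tau}^2\le c_x^2D_r$. Therefore
$$\mathbb E\|y\|_{2,\tau}^2\le\frac{c_x^2\,\delta}k\sum_{s=1}^kD_s\prod_{r\ne s}(1-D_r)\le\frac{c_x^2\,\delta}k .$$
The last step holds because the sum is the probability that exactly one of $k$ independent events, of probabilities $D_1,\dots,D_k$, occurs.

By (F1), the resulting bound holds for all traces. Finally, $y=\rho(1)y$ gives $\|y\|_{1,\tau}\le\sqrt\delta\,\|y\|_{2,\tau}$, and (5) follows. ∎

We now average $\rho$ over the group and cut at a random level.

**Lemma 5.** *Let $K\subset G$ be finite and $0<\eta<1$. There is $\delta\in(0,\frac12]$ such that rows $B$ with the following property are plentiful. There is a random c.p.c. map $\theta\colon M_m\to B$ such that every $\tau\in T(B)$ satisfies*
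$$\mathbb E\,\tau(\theta(x))=\delta\operatorname{tr}(x)\qquad(x\in M_m),\tag{6}$$
$$\operatorname{Re}\mathbb E\,\tau\big(\theta(x)^*\alpha_h(\theta(x))\big)\ge(1-\eta)\delta\qquad(x\in\{1,U,V\},\ h\in K).\tag{7}$$

*Proof.* Put $\varepsilon=\eta/3$, take $F$ from Lemma 1(b), and fix an integer $R\ge|F|/\varepsilon$. For $j=0,\dots,R-1$, define functions on $[0,1]$ by
$$\chi_j(t)=\min\{1,(Rt-j)_+\},\qquad f_j(t)=\sqrt{\chi_j(t)/t},$$
where $f_j$ is extended continuously to $0$. Then $\frac1R\sum_j\chi_j(t)=t$ and $\frac1R\sum_jf_j^2=1$.

Let $k$ be a large integer, to be fixed at the end, and put $\delta=m^{1-k}$. Take rows $W$ and $C$ from Lemmas 1(b) and 4, commuting with each other and with a given row. Let $B=C^*(W,C)$. Choose $j$ uniformly and independently of $\rho$, and put
$$\psi=\sum_{g\in F}d_g\rho_g,\qquad a=\psi(1),\qquad\theta(x)=f_j(a)\psi(x)f_j(a).$$
The map $\theta$ is completely positive, and $\theta(1)=\chi_j(a)\le1$.

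Averaging over $j$ gives $\mathbb E\tau(\theta(x))=\mathbb E\tau(\psi(x))$. By (F1), this equals $\delta\operatorname{tr}(x)$, which proves (6).

For (7), a prime denotes the image under $\alpha_h$.

*The case $x=1$.* Fix $\tau\in T(B)$, $h\in K$ and an outcome of $\rho$. Lemma 2 applies to $a$, with $p=\rho(1)$. Left multiplication by $a$ and right multiplication by $a'$ commute on $L^2(B,\tau)$. Their joint spectral measure $\nu$ at the vector $1$ satisfies
$$\tau(\varphi_1(a)\varphi_2(a'))=\int_{[0,1]^2}\varphi_1(s)\varphi_2(t)\,d\nu(s,t)\qquad(\varphi_1,\varphi_2\in C[0,1]).$$
By Cauchy–Schwarz and Lemma 2,
$$\int|s-t|\,d\nu\le\big\|\sqrt a-\sqrt{a'}\big\|_{2,\tau}\,\big\|\sqrt a+\sqrt{a'}\big\|_{2,\tau}\le2\varepsilon\delta .$$
Since $\int(s+t)\,d\nu=2\delta$, it follows that $\int\min(s,t)\,d\nu\ge(1-\varepsilon)\delta$.

The $\chi_j$ are nondecreasing, and at each point at most one of them takes a value other than $0$ or $1$. Hence
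$$\frac1R\sum_j\chi_j(s)\chi_j(t)\ge\frac1R\sum_j\chi_j(\min(s,t))^2\ge\min(s,t)-\frac1R1_{\{s>0\}} .$$
Integrating, and using $\nu(\{s>0\})=\tau(\operatorname{supp}a)\le|F|\delta$, we obtain
$$\mathbb E\,\tau(\theta(1)\theta'(1))\ge(1-2\varepsilon)\delta.\tag{8}$$

*The cases $x=U,V$.* For random elements depending on $k$, write $y\approx z$ if
$$\delta^{-1}\,\mathbb E\|y-z\|_{1,\tau}\to0\qquad(k\to\infty),$$
uniformly in $\tau\in T(B)$ and in the choice of rows. This relation is preserved by $\alpha_h$, by sums with a fixed number of terms, and by multiplication by uniformly bounded random elements. Recall that $F$ and $R$ do not depend on $k$.

Multiplying the element in (5) on the right by $\rho_{g'}(y)$ gives
$$\rho_g(x)\rho_{g'}(y)\approx\rho_g(1)\rho_{g'}(xy)\qquad(x,y\in M_m).$$
Replace $g'$ by $hg'$, multiply by $d_g\alpha_h(d_{g'})$, and sum over $g,g'\in F$. For any $h\in G$, this gives
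$$\psi(x)\psi'(y)\approx a\,\psi'(xy).\tag{9}$$

Taking $h=1_G$ and $y=1$ shows that $\psi(x)a\approx a\psi(x)$. Hence $\psi(x)f(a)\approx f(a)\psi(x)$ for every fixed polynomial $f$. Since $\|\psi(x)\|_{1,\tau}\le|F|\,\|x\|\,\delta$, uniform approximation extends this to every fixed $f\in C[0,1]$, in particular to $f_0,\dots,f_{R-1}$. So
$$\theta(x)\approx f_j(a)^2\psi(x)\approx\psi(x)f_j(a)^2 .$$
For a unitary $x$, (9) now yields
$$\theta(x)^*\theta'(x)\approx f_j(a)^2\,\psi(x^*)\psi'(x)\,f_j(a')^2\approx f_j(a)^2\,aa'\,f_j(a')^2=\theta(1)\theta'(1).$$
Fix $k$ so large that the total error is at most $\varepsilon\delta$ for $x\in\{U,V\}$ and $h\in K$. This choice does not depend on the rows. Then (8) gives (7). ∎

## 6. Proof of Theorem B

Fix a finite $K\subset G$ and $0<\eta<1$. Take $\delta$ from Lemma 5, and an integer $L$ with $(1-\delta)^L\le\eta$.

**Filling up the unit.** Choose independent random maps $\theta_1,\dots,\theta_L$ as in Lemma 5, with values in commuting rows. Let $S$ be the row that these rows generate. Put $q_i=1-\theta_i(1)$ and
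$$\Theta(x)=\sum_{i=1}^Lq_1\cdots q_{i-1}\,\theta_i(x).$$
This random map is completely positive, and $\Theta(1)=1-q_1\cdots q_L\le1$.

Let $x\in\{U,V\}$ and $h\in K$, and again use a prime for $\alpha_h$. Let $\tau$ be a product trace on $S$, and expand $\mathbb E\tau(\Theta(x)^*\Theta'(x))$ as a sum over pairs $(i,j)$. Each term factorizes over the rows.

If $i\ne j$, row number $\max(i,j)$ contributes the factor $\mathbb E\tau(\theta_i(x^*))$ or $\mathbb E\tau(\theta_j'(x))$. This factor is zero by (6), because $\operatorname{tr}(x)=0$. Thus
$$\mathbb E\tau(\Theta(x)^*\Theta'(x))=\sum_{i=1}^L\mathbb E\tau(\theta_i(x)^*\theta_i'(x))\prod_{r<i}\mathbb E\tau(q_rq_r').$$
The numbers $\mathbb E\tau(q_rq_r')$ are real. By (6) and (7),
$$\mathbb E\tau(q_rq_r')=1-2\delta+\mathbb E\tau(\theta_r(1)\theta_r'(1))\ge1-(1+\eta)\delta\ge0 .$$
Consequently
$$\operatorname{Re}\mathbb E\tau(\Theta(x)^*\Theta'(x))\ge(1-\eta)\delta\sum_{i=0}^{L-1}\big(1-(1+\eta)\delta\big)^i\ge\frac{(1-\eta)^2}{1+\eta}\ge(1-\eta)^3.\tag{10}$$
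By (F1), this holds for every trace on $S$.

**Removing the randomness.** Let $\Theta_1,\dots,\Theta_n$ be the outcomes of $\Theta$, with probabilities $\lambda_1,\dots,\lambda_n$. Take the unitary $u$ given by Proposition 3 for $S$. Choose positive contractions $\varphi_1,\dots,\varphi_n\in C(\mathbb T)$ with disjoint supports and $\int\varphi_j^2=(1-\eta)\lambda_j$. Then
$$\Phi(x)=\sum_j\varphi_j(u)\Theta_j(x)$$
defines a c.p.c. map $M_m\to A^\omega\cap A'$.

The $\varphi_j(u)$ are invariant, pairwise orthogonal, and commute with $S$. So Proposition 3 and (10) give
$$\operatorname{Re}\tau\big(\Phi(x)^*\alpha_h(\Phi(x))\big)=(1-\eta)\operatorname{Re}\mathbb E\tau\big(\Theta(x)^*\alpha_h(\Theta(x))\big)\ge(1-\eta)^4$$
for all limit traces $\tau$, all $x\in\{U,V\}$ and all $h\in K$.

**Passing to the limit.** Since $K$ and $\eta$ were arbitrary, (F4) gives a c.p.c. map $\Phi\colon M_m\to A^\omega\cap A'$ with
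$$\operatorname{Re}\tau\big(\Phi(x)^*\alpha_h(\Phi(x))\big)=1$$
for all limit traces $\tau$, all $x\in\{U,V\}$ and all $h\in G$.

Let $w$ be $\Phi(U)$ or $\Phi(V)$. Taking $h=1_G$ shows that the positive elements $1-w^*w$ and $1-ww^*$ vanish under all limit traces, so $w$ is unitary. For general $h$ we then get $\|\alpha_h(w)-w\|_{2,\tau}=0$, so $w$ is invariant.

The Schwarz inequality gives $1=w^*w\le\Phi(1)\le1$. Thus $\Phi$ is unital, and $U$ and $V$ lie in its multiplicative domain. They generate $M_m$, so $\Phi$ is a unital $*$-homomorphism into $(A^\omega\cap A')^G$. ∎

## 7. Proof of Theorem A

We use the same earlier results as [G] does for this step.

- A simple, separable, unital, nuclear, $\mathcal Z$-stable C\*-algebra is purely infinite if it has no trace, and has strict comparison otherwise [R, Corollaries 5.1 and 4.6].
- An amenable action on a unital C\*-algebra satisfies (1) with norms in place of uniform 2-norms [OS, Theorem 3.2]. So it is tracially amenable when traces exist.
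- Every amenable action $\alpha$ of $G$ on a Kirchberg algebra is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal O_\infty}$ [S2, Corollary 3.4].
- Let $A$ be simple, separable, unital, nuclear and infinite-dimensional, with traces and strict comparison. An amenable action $\alpha$ of $G$ on $A$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$ if and only if $M_m$ embeds unitally in $(A^\omega\cap A')^G$ for all $m\ge2$ [S2, Corollary 3.6].

If $T(A)=\emptyset$, then $A$ is a Kirchberg algebra, and the third result applies. The conclusion follows because $\mathcal O_\infty\otimes\mathcal Z\cong\mathcal O_\infty$.

If $T(A)\ne\emptyset$, then $A$ has strict comparison and $\alpha$ is tracially amenable. Theorem B supplies the embeddings required by the fourth result. ∎
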